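# Analytic rank at most one for ring class twists of the simplest Hecke characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tonghai Yang proved that the $L$-function of a simplest Hecke character of $\mathbb Q(\sqrt{-D})$ vanishes at the centre to the least order allowed by its root number. For large $D$ we extend this to every twist by a ring class character of conductor at most $D^{1/2-\eta}$. For quadratic twists, the best previous exponent for both signs was $1/11$.

## 1. Introduction

Let $K=\mathbb Q(\sqrt{-D})$ have discriminant $-D<-4$, ring of integers $\mathcal O$, class number $h$ and quadratic character $\kappa$. Call a primitive Hecke character $\chi$ of $K$ *self-dual* if
$$\chi(\bar{\mathfrak a})=\overline{\chi(\mathfrak a)},\qquad \chi(\alpha\mathcal O)=\phi(\alpha)\alpha,$$
where $\phi$ is a character of $(\mathcal O/\mathfrak f)^*$ and $\mathfrak f$ is the conductor of $\chi$. The root number $W(\chi)$ is then $\pm1$.

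Yang [Y] singled out the *simplest* self-dual characters $\chi_0$. They satisfy $\phi^4=1$ and have conductor $\mathfrak p_2^e\prod_{2\ne p\mid D}\mathfrak p$, with $e=0,3,5$ according as $D$ is odd, $4\,\|\,D$ or $8\mid D$. Unless $4\,\|\,D$, they are the canonical characters of Gross and Rohrlich. Building on [MR] and [MY], he proved [Y, Theorem 0.3] that
$$\operatorname{ord}_{s=1}L(s,\chi)=\frac{1-W(\chi)}2\tag{1}$$
for $\chi=\chi_0$.

Every self-dual character has the form $\chi_0\rho$, where $\rho$ is a ring class character. Its conductor $c$ is the least positive integer such that $\rho$ factors through $\operatorname{Pic}(\mathbb Z+c\mathcal O)$. For the quadratic twist $\rho=(\frac d\cdot)\circ\mathrm N$, we have $c\mid d$.

### Previous results

For quadratic twists of canonical characters, with $(d,D)=1$ and $D$ large, (1) was known in the following ranges.

| Source | Cases | Range |
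|---|---|---|
| Rohrlich [R1] | $W=+1$ | $\lvert d\rvert\le D^{1/39-\eta}$ |
| Miller–Yang [MY] | $W=-1$ | $\lvert d\rvert\le D^{1/35-\eta}$ |
| Liu–Xu [LX] | both signs | $\lvert d\rvert\le D^{1/12-\eta}$ |
| L. Yang [LY, Cor. 1.4, 1.6] | both signs, $dD$ odd | $\lvert d\rvert\le D^{1/11-\eta}$ |
| T. Yang [Y2] | $W=+1$, $D\equiv7\ (8)$, $0<d\equiv1\ (4)$ | $d^2\log d\ll\sqrt D$ |

There are also results for special infinite families of twists over a fixed field, such as [CL] and [J]. These do not cover all conductors up to a power of $D$.

### New results

Fix $0<\eta\le1/10$.

**Theorem A.** *There is an effective constant $D_0(\eta)$ such that, for $D\ge D_0(\eta)$, formula (1) holds for every $\chi=\chi_0\rho$ with $\rho$ a ring class character of conductor $c\le D^{1/2-\eta}$.*

There is no condition on the order of $\rho$, on the factorization of $c$ or $D$, or on $(c,D)$.

For $W=+1$, Theorem A uses one recent external result, currently available in preprints. This is the nonexistence of Landau–Siegel zeros, due to OpenAI ([O]; see [Ba] and [Gu] for explicit proofs). It states that $(1-\beta)\log D\gg1$, effectively, for every real zero $\beta$ of $L(s,\kappa)$. By Hecke's classical theorem it gives $L(1,\kappa)\gg1/\log D$. Theorem A therefore follows from parts (a) and (b) of the next theorem, whose proof does not use that result.

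**Theorem B.** *Let $c\le D^{1/2-\eta}$ and let $D$ be sufficiently large in terms of $\eta$.*

*(a) If $W(\chi)=-1$, then $L'(1,\chi)\neq0$.*

*(b) If $W(\chi)=+1$ and $L(1,\kappa)\ge\exp(-\sqrt{\log D})$, then $L(1,\chi)\ne0$.*

*(c) If $W(\chi)=+1$ and $c\le D^{1/4-\eta}$, then $L(1,\chi)\ne0$.*

*The threshold for $D$ is effective in (a) and (b).*

Let $A_\chi/\mathbb Q$ be the abelian variety attached to the weight two newform of $\chi$. By [GZ] and [KL], formula (1) implies that $A_\chi$ has finite Tate–Shafarevich group and Mordell–Weil rank $\frac12(1-W(\chi))\dim A_\chi$.

We deduce Theorem B from a mean value over a Galois orbit. Put
$$B=\sqrt{D\,\mathrm N\mathfrak f},\qquad n=4c\prod_{p\mid c}\Big(1-\frac{\kappa(p)}p\Big),\qquad \mathcal L=\frac{\log D}{\log\log D}.$$
Let $\mathcal X$ be the orbit of $\chi$ under $\operatorname{Aut}(\mathbb C/K(\mu_n))$. Set $V_0(t)=e^{-t}$, $V_1(t)=\int_t^\infty e^{-u}\,du/u$, and
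$$R_j=\sum_{a\ge1,\ (a,c)=1}\frac{\kappa(a)}a\,V_j\Big(\frac{2\pi a^2}B\Big).$$

**Theorem C.** *Let $j=(1-W(\chi))/2$. If $c\le D^{1/2-\eta}$, then*
$$\frac1{|\mathcal X|}\sum_{\chi'\in\mathcal X}L^{(j)}(1,\chi')=2R_j+O_\eta\big(e^{-\eta\mathcal L/500}\big).$$
*If $c\le D^{1/4-\eta}$, the error is $O_\eta(D^{-\eta/7})$. The constants are effective.*

### Method

Averaging over Galois conjugates is Rohrlich's idea. It leaves a character sum in two variables, whose trivial bound exceeds the main term by about $\sqrt c$. We save $c^{1/4}$ in one variable in §3. In the other variable, the Pólya–Vinogradov method saves at best the remaining $c^{1/4}$, which is not quite enough. In §4 we gain a further factor, exponential in $\mathcal L$, by dilating by all the divisors of an auxiliary integer.

Throughout, $D$ is large and $c\le D^{1/2-\eta}$. Implied constants may depend on $\eta$ and $\varepsilon$. The functions $\omega$ and $\tau$ count prime factors and divisors, and $e(t)=e^{2\pi it}$. For periodic functions on $\mathbb Z$, the inner product and the norm $\|\cdot\|$ are defined by averaging over a period.

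## 2. Reduction to a character sum

Self-duality means that the unitary idele class character attached to $\chi$ restricts to $\kappa$ on $\mathbb A_{\mathbb Q}^*$ [Y, (4.3)]. The primes dividing $\mathfrak f$ are exactly those dividing $cD$, and $D/2\le B\le2Dc$.

Write $\delta=i\sqrt D$. For squarefree $m\mid D$, let $\mathfrak a_m$ be the ideal with $\mathfrak a_m^2=m\mathcal O$. Put $n_0=\prod_{p\mid c}(p-\kappa(p))$. The next lemma is a variant of [R2] and [Y, Proposition 3.2].

**Lemma 1.** *There is a subgroup $\mathcal H$ of the class group such that, for $\mathfrak b$ prime to $\mathfrak f$, the average of $\chi'(\mathfrak b)$ over $\mathcal X$ is $\chi(\mathfrak b)$ if $[\mathfrak b]\in\mathcal H$, and is $0$ otherwise. Every class in $\mathcal H$ contains some $\mathfrak a_m$ with $m\mid2n_0$.*

*Proof.* The group $(\mathcal O/c)^*/(\mathbb Z/c)^*$ has order $n/4$, so $\phi^n=1$. Hence the condition $\chi(\mathfrak b)\in K(\mu_n)$ depends only on $[\mathfrak b]$. It defines $\mathcal H$.

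The average in question is the normalized trace of $z=\chi(\mathfrak b)$ to $K(\mu_n)$. Suppose it is nonzero. With $N=hn$ we have $z^N\in K$, so Kummer theory gives $z\in K(\mu_N)$.

For $\sigma$ in the abelian group $\operatorname{Gal}(K(\mu_N)/K)$, write $\sigma z=\zeta_\sigma z$, and let $\sigma$ act on $\mu_N$ by the exponent $t_\sigma$. Commutativity gives $\zeta_{\sigma'}^{t_\sigma-1}=\sigma'(\zeta_\sigma)/\zeta_\sigma$ for all $\sigma'$. Thus $z^{t_\sigma-1}/\zeta_\sigma\in K$.

Since $z$ generates the extension of $\mathfrak b$, the ideals $\mathfrak b^{t_\sigma-1}$ and $\mathfrak b^N$ are principal. The greatest common divisor of these exponents is $|\mu_N\cap K|=2$. So $\mathfrak b^2$ is principal and $z^2\in K(\mu_n)$. As the trace is nonzero, $z\in K(\mu_n)$. This proves the first assertion.

By genus theory, $\mathfrak b\mathfrak a_m=\alpha\mathcal O$ for some $m$ and $\alpha$. Then $z^2=\phi(\alpha^2/m)\alpha^2/m$, so $\sqrt m\in K(\mu_{2n})$. Hence $\sqrt m$ or $\sqrt{-Dm}$ lies in $\mathbb Q(\mu_{2n})$. In the second case, replace $m$ by the squarefree part of $Dm$, which does not change $[\mathfrak a_m]$. Now every odd prime factor of $m$ divides $n$. Finally, an odd prime dividing both $D$ and $n$ divides $n_0$. ∎

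Choose one such $m$ for each class in $\mathcal H$, with $m=1$ for the trivial class. Fix one of them. Put $m'=D/m$, and let $M$ be the product of the odd primes dividing $D$ but not $mc$. Then $D/M$ divides $8n_0$, so
$$m\le2^{\omega(c)+1}\operatorname{rad}(c),\qquad m\le\sqrt D,\qquad \frac D{c\log D}\ll M\le\frac Dm.\tag2$$

The integral ideals in $[\mathfrak a_m]$ are $\mathfrak b=\alpha\mathfrak a_m^{-1}$, with $0\neq\alpha\in\mathfrak a_m$ determined up to sign. Since $\operatorname{Tr}\alpha\in m\mathbb Z$, there are integers $x,y$ with
$$\alpha=\alpha(x,y)=\tfrac12(mx+y\delta),\qquad 4\,\mathrm N\mathfrak b=Q(x,y):=mx^2+m'y^2.$$

Let $\phi_p$ be the inverse of the component on $(K\otimes\mathbb Q_p)^*$ of the unitary idele class character. For $p\mid cD$, put $F_p(x,y)=\phi_p(\alpha)$ if $\alpha\mathcal O_p=\mathfrak a_m\mathcal O_p$, and $F_p(x,y)=0$ otherwise. For odd $p$ the condition says $p\nmid Q(x,y)$. If $2\nmid cD$, let $F_2$ be the indicator of $\alpha\in\mathcal O_2$. Then
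$$\chi(\mathfrak b)=\frac{\alpha}{\sqrt m}E(x,y),\qquad E=\prod_{p\mid2cD}F_p,\tag3$$
and $E(x,y)=0$ unless $\alpha\mathfrak a_m^{-1}$ is integral and prime to $\mathfrak f$.

If $p\mid D$ and $p\nmid2c$, then $\phi_p$ is trivial on $1+\mathfrak p$. So $F_p$ is a constant multiple of $(\frac xp)$ if $p\nmid m$, and of $(\frac yp)$ if $p\mid m$. Therefore
$$E(x,y)=\Big(\frac xM\Big)\gamma(y)F(x,y),\qquad|\gamma(y)|\le1,\qquad F=\prod_{p\mid2c}F_p.\tag4$$

Now let $p\mid2c$ and $p^k\,\|\,c$. The definition of $c$ and the conductor of $\chi_0$ give the following facts.

- For odd $p$, the character $\phi_p$ is trivial on $1+p^k\mathcal O_p$. If $k\ge2$, it is nontrivial on $1+p^{k-1}\mathcal O_p$.
- For odd $p$ and $k=1$, it is nontrivial on $\mathcal O_p^*/\mathbb Z_p^*$ if $p\nmid D$, and on $1+\mathfrak p$ if $p\mid D$.
- The character $\phi_2$ is trivial on $1+2^{\max(k,3)}\mathcal O_2$. If $k\ge4$, it is nontrivial on $1+2^{k-1}\mathcal O_2$.

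Put $q=16c$ and let $q_p$ be its $p$-part. Since $m,\delta\in\mathfrak a_m$, the function $F_p$ has period $q_p$ in each variable.

## 3. Cancellation in $y$

For $p\mid2c$, let $g_p(y,y')=\langle F_p(\cdot,y),F_p(\cdot,y')\rangle$.

**Lemma 2.** *There is an absolute constant $C$ such that:*

*(i) $|g_p(y,y')|\le C\,q_p^{-1/2}(y^2-y'^2,q_p)^{1/2}$;*

*(ii) for every finitely supported sequence $(\beta_y)$,*
$$\Big\|\sum_y\beta_yF_p(\cdot,y)\Big\|^2\le C\sum_{a\bmod p}\Big\|\sum_{y\equiv a\ (p)}\beta_yF_p(\cdot,y)\Big\|^2.$$

*Proof.* For $p\le3$, part (ii) follows from Cauchy–Schwarz, and part (i) is trivial if $k\le3$.

**The case $p\ge5$, $k=1$, $p\nmid D$.** Here $F_p(x,y)=\phi_p(x+y\vartheta)$, where $\vartheta=\delta/m\in\mathcal O/p$ and characters are extended by zero. We use Weil's bound [W] in the following form. If $\theta$ generates an étale $\mathbb F_p$-algebra of degree $r$, and $\Xi$ is a nontrivial character of its unit group, then $|\sum_{x\in\mathbb F_p}\Xi(x+\theta)|\le(r-1)\sqrt p$.

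If $p\nmid y^2-y'^2$, then $y\vartheta$ and $y'\vartheta$ have coprime minimal polynomials. Taking $\theta=(y\vartheta,y'\vartheta)$ proves (i).

For $x,y\in\mathbb F_p^*$ we have $F_p(x,y)=F_p(x/y,1)$. The singular values of this convolution matrix are $|\sum_{x\ne0}\phi_p(x+\vartheta)\psi(x)|\le2\sqrt p$, where $\psi$ runs over the characters of $\mathbb F_p^*$. After restoring the row $x=0$ and the column $y=0$, the operator norm is at most $4\sqrt p$. Since $g_p(y,y)\ge3/5$, part (ii) follows.

**The case $p\ge5$, $k=1$, $p\mid D$.** For some $t$ prime to $p$, we have $F_p(x,y)=v(x)e(ty\bar x/p)$ if $p\nmid m$, and $F_p(x,y)=v(y)e(tx\bar y/p)$ if $p\mid m$. Here bars denote inverses modulo $p$, and $|v|$ is the indicator of the units. Both assertions follow from orthogonality of additive characters.

**An oscillatory integral.** Let $e_p$ be an additive character of $\mathbb Q_p$ with kernel $\mathbb Z_p$. Let $\Psi(z)=\sum_{i\ge1}a_iz^i$ converge on $\mathbb Z_p$. Put $\lambda=\max(|a_1|_p,|a_2|_p)$, and suppose that $|a_i|_p<|2|_p\lambda$ for $i\ge3$. Then
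$$\Big|\int_{\mathbb Z_p}e_p(\Psi(z))\,dz\Big|\le\sqrt{2/\lambda},\tag5$$
and the integral vanishes if $|a_1|_p>\max(1,|a_2|_p)$.

Indeed, if $|a_1|_p>|a_2|_p$, then $\Psi/a_1$ is an isometry of $\mathbb Z_p$, and the integral equals $\int e_p(a_1z)\,dz$. Otherwise
$$z\mapsto\frac{\Psi(z+w)-\Psi(z)-\Psi(w)}{2a_2w}$$
is an isometry of $\mathbb Z_p$ for each $w\neq0$. The squared modulus of the integral is then at most the measure of $\{w:|2a_2w|_p\le1\}$.

**The phase in the remaining cases.** On $1+p\mathcal O_p$, or on $1+8\mathcal O_2$ if $p=2$, we can write
$$\phi_p(z)=e_p\big(t\operatorname{Tr}(\delta^{-1}\log z)\big),\qquad|t|_p=p^k.$$
This holds because $z\mapsto\operatorname{Tr}(z/\delta)$ maps $\mathcal O_p$ onto $\mathbb Z_p$ with kernel $\mathbb Z_p$.

The $x$-derivative of $\operatorname{Tr}(\delta^{-1}\log\alpha(x,y))$ is $-2y/Q(x,y)$. So the phase of $F_p(x,y)\overline{F_p(x,y')}$ has derivative $-2t(y-y')G(x)$, where
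$$G(x)=\frac{P(x)}{Q(x,y)Q(x,y')},\qquad P(x)=mx^2-m'yy'.$$
Take $x_0$ with $F_p(x_0,y)F_p(x_0,y')\ne0$, and let $G_i$ be the Taylor coefficients of $G$ at $x_0$. On a disc $x=x_0+p^\nu z$, the phase is a constant plus a series $\Psi(z)$ with
$$a_i=-2t(y-y')G_{i-1}\,p^{\nu i}/i.$$
Write $|t(y-y')|_p=p^u$. For (i) it suffices to prove $g_p(y,y')\ll p^{-u/2}$ when $u\ge1$.

**The case $p\ge5$, $k\ge2$.** If $u=1$, then on its support
$$F_p(x,y)\overline{F_p(x,y')}=e_p\big(2t(y-y')x/Q(x,y')\big).$$
Unless the support is empty, $x/Q(x,y')$ is a nonconstant rational function modulo $p$ of degree at most $2$. Weil's bound gives $g_p\ll p^{-1/2}$.

Let $u\ge2$ and take $\nu=1$. All $G_i$ lie in $\mathbb Z_p$. If $p\nmid P(x_0)$, the disc contributes zero.

If $p\mid P(x_0)$, then $p\nmid mx_0$, since otherwise $p$ would divide $Q(x_0,y)$ or $Q(x_0,y')$. So there are at most two such discs, and $G_1$ is a unit on each. Applying (5) with $\lambda=p^{u-2}$ to these discs, which have measure $1/p$, proves (i).

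For (ii), restrict the functions $v_a=\sum_{y\equiv a}\beta_yF_p(\cdot,y)$ to one disc $x_0+p\mathbb Z_p$. We have just shown that nonzero $v_a,v_{a'}$ with $a\ne a'$ are orthogonal unless $m'aa'\equiv mx_0^2\not\equiv0\pmod p$. Each $v_a$ is therefore orthogonal to all but at most one of the others. Hence (ii) holds with $C=2$.

**The case $p\le3$, $k\ge4$.** On the support we have $|Q|_p=|4|_p$, so $|G_i|_p\le4^{i+2}$. Also $\max(|G_0|_p,|G_1|_p)\gg1$. Indeed, if $P(x_0)$ and $P'(x_0)=2mx_0$ were both $p$-adically small, then $mx_0^2$ and $m'yy'$ would be small, and hence so would $Q(x_0,y)$ or $Q(x_0,y')$. Thus, for a sufficiently large absolute constant $\nu$, (5) applies on every disc with $\lambda\gg p^u$. This proves (i). ∎

**Lemma 3.** *Let $1\le Y\le2\sqrt{cm}\log D$ and $b(x)=\sum_{1\le y\le Y}\beta_yF(x,y)$, with $|\beta_y|\le1$. Then*
$$\|b\|^2\ll_\varepsilon Y\,(2^{\omega(c)}m)^\varepsilon\log D.$$

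*Proof.* By the Chinese remainder theorem, the Gram matrix of the functions $F(\cdot,y)$ is the entrywise product of the matrices $g_p$. Lemma 2(ii) says that $g_p\le C\,g_p\mathbf 1_{y\equiv y'(p)}$ as positive semidefinite forms. By the Schur product theorem, for every squarefree $r\mid c$,
$$\|b\|^2\le C^{\omega(r)}\sum_{\substack{1\le y,y'\le Y\\y\equiv y'\ (r)}}\ \prod_{p\mid q}|g_p(y,y')|.$$

The diagonal terms of the sum total at most $Y$. For the others, use Lemma 2(i) together with
$$(y^2-y'^2,q)\le r\Big(\frac{y-y'}r,q\Big)(y+y',q),\qquad\sum_{1\le s\le S}(s,q)^{1/2}\le4^{\omega(q)}S.$$
With an absolute constant $C_1\geq 2$, this gives
$$\|b\|^2\ll C_1^{\omega(r)}Y+C_1^{\omega(c)}\frac{Y^2}{\sqrt{cr}}\ll Y\log D\,\Big(C_1^{\omega(r)}+C_1^{\omega(c)}\sqrt{m/r}\Big).$$

Put $r_0=mC_1^{2\omega(c)}$. If $\operatorname{rad}(c)\ge r_0$, take $r$ to be the least divisor of $\operatorname{rad}(c)$ with $r\ge r_0$. The second term in the bracket is then at most $1$. Removing any prime from $r$ leaves a number below $r_0$, so the first term is $O(r_0^\varepsilon)$ by the divisor bound.

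If $\operatorname{rad}(c)<r_0$, take $r=\operatorname{rad}(c)$. By (2), the bracket is $\ll(2C_1)^{\omega(r)}\ll r_0^\varepsilon$. Rescaling $\varepsilon$ finishes the proof. ∎

## 4. Cancellation in $x$

In the next lemma $M$, $q$ and $b$ are arbitrary. Part (a) contains the dilation argument. Its factor $M_1$ is used as in the $q$-van der Corput method [HB]. Part (b) is Burgess's argument [Bu] with weights.

**Lemma 4.** *Let $M$ be odd and squarefree, and let $\xi=(\frac\cdot M)$. Let $b$ have period $q$ with $(q,M)=1$. Let $X\ge1$, let $I\subset[-X,X]$ be an interval, and put $S=\sum_{x\in I}\xi(x)b(x)$.*

*(a) If $M=M_1M_2$, and $A$ is odd, squarefree and prime to $qM$, then*
$$|S|^2\ll X\|b\|^2\log^3(2XM)\left[qM_1A^2+\tau(M_2)^2\Big(\frac{XA}{M_2}+\Big(\frac56\Big)^{\omega(A)}\sqrt{M_2}\Big)\right].$$

*(b) We have*
$$|S|^2\ll_\varepsilon(XM)^\varepsilon X\|b\|^2\big(q^{1/2}M^{3/8}+qM^{1/4}+XM^{-1/4}\big).$$

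*Proof.* The trivial bound is $|S|^2\ll X(X+q)\|b\|^2$.

If $s,H$ are positive integers with $q\mid s$ and $sH\le X$, then
$$S=\frac1H\sum_{|x|\le2X}b(x)\sum_{\substack{1\le l\le H\\x+sl\in I}}\xi(x+sl).$$
The inner sum runs over a subinterval of $[1,H]$. The Fourier transform of its indicator is at most $\min(H,|\theta|^{-1})$ in modulus for $|\theta|\le\frac12$. Averaging over a set $\mathcal S$ of such shifts $s$, we find a real $\theta$ with
$$|S|\ll\frac{\log2H}{H|\mathcal S|}\sum_{s\in\mathcal S}\sum_{|x|\le2X}|b(x)|\,\Big|\sum_{l=1}^H\xi(x+sl)e(l\theta)\Big|.\tag6$$

**(a)** Put $s_0=qM_1A$. If $X<s_0$, the trivial bound suffices. Otherwise take $H=\lfloor X/s_0\rfloor$ and $\mathcal S=\{s_0/a:a\mid A\}$. Define
$$U(z)=\sum_{l=1}^H\Big(\frac{z+s_0l}{M_2}\Big)e(l\theta),\qquad\nu(z)=\sum_{\substack{a\mid A,\ |x|\le2X\\ax=z}}|b(x)|.$$
For $s=s_0/a$, the factor $(\frac{x+sl}{M_1})$ does not depend on $l$. Multiplying the argument of the other factor by $a$ shows that the innermost sum in (6) has modulus at most $|U(ax)|$. By Cauchy–Schwarz,
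$$|S|^2\ll\frac{\log^22H}{H^2\,4^{\omega(A)}}\sum_z\nu(z)^2\sum_{|z|\le2XA}|U(z)|^2.\tag7$$

The equation $ax=a'x'$ forces $a'/(a,a')$ to divide $x$. Using $2|b(x)b(x')|\le|b(x)|^2+|b(x')|^2$, together with $(A,q)=1$ and $X\ge qA$, we get
$$\sum_z\nu(z)^2\ll X\|b\|^2\sum_{a,a'\mid A}\frac{(a,a')}{a'}=X\|b\|^2\prod_{p\mid A}\Big(3+\frac1p\Big)\le X\|b\|^2\Big(\frac{10}3\Big)^{\omega(A)}.$$

For any interval $J$ and integer $d$, completion and Weil's bound give
$$\sum_{z\in J}\Big(\frac{z(z+d)}{M_2}\Big)\ll\frac{|J|\,(d,M_2)}{M_2}+\tau(M_2)\sqrt{M_2\,(d,M_2)}\,\log2M.$$
Since $(s_0,M_2)=1$ and $\sum_{1\le d\le H}(d,M_2)\le H\tau(M_2)$, it follows that
$$\sum_{|z|\le2XA}|U(z)|^2\ll XAH+H^2\tau(M_2)^2\Big(\frac{XA}{M_2}+\sqrt{M_2}\log2M\Big).$$
Insert both bounds in (7) and use $XA/H\le2qM_1A^2$.

**(b)** Take $H=\lceil M^{1/4}\rceil$, and now put $A=X/(qH)$. If $A<1$, the trivial bound suffices. Otherwise take $\mathcal S=\{qa:1\le a\le A,\ (a,M)=1\}$, so that $|\mathcal S|\gg AM^{-\varepsilon}$.

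For $z$ modulo $M$, put $U(z)=\sum_{l=1}^H\xi(z+l)e(l\theta)$. Let $\nu(z)$ be the sum of $|b(x)|$ over the pairs $(a,x)$ with $x\equiv qaz\pmod M$. The double sum in (6) equals $\sum_z\nu(z)|U(z)|$. We claim that
$$\sum_z\nu(z)\ll AX\|b\|,\qquad\sum_z\nu(z)^2\ll X^\varepsilon AX\|b\|^2\Big(1+\frac{AX}M\Big),\qquad\sum_z|U(z)|^4\ll M^{1/2+\varepsilon}H^4.$$

The first bound is Cauchy–Schwarz.

For the second, count solutions of $xa'\equiv x'a\pmod M$ with weight $|b(x)|^2$. Given $(x,a')$, there are $O(X^\varepsilon(1+AX/M))$ solutions with $x'\ne0$. Solutions with $x'=0$ have $M\mid x$ and contribute $O(A^2(X/M+q)\|b\|^2)$, which is acceptable.

For the third, expand over $(l_1,\dots,l_4)$. There are $O(H^2)$ tuples in which no entry occurs exactly once, and each contributes at most $M$. If $l_i$ occurs once, Weil's bound gives $3^{\omega(M)}\sqrt{M\,(\Delta,M)}$ with $\Delta=\prod_{i'\ne i}(l_i-l_{i'})$. Summing these greatest common divisors as in (a) proves the claim.

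Hölder's inequality now gives
$$|S|\ll(XM)^\varepsilon\|b\|\,A^{-1}(AX)^{3/4}(1+AX/M)^{1/4}M^{1/8},$$
and squaring proves (b). ∎

We return to the notation of §2.

**Proposition 5.** *Let $1\le X\le2\sqrt{Dc}\log D$ and $1\le Y\le2\sqrt{cm}\log D$. For intervals $I\subset[-X,X]$ and $J\subset[1,Y]$,*
$$\Big|\sum_{x\in I}\sum_{y\in J}E(x,y)\Big|^2\ll XY\sqrt D\,\big(D^{-\eta/3}+m^{-1/4}e^{-\eta\mathcal L/200}\big).$$
*If $c\le D^{1/4-\eta}$, the second term may be omitted.*

*Proof.* By (4), the sum has the form $S$ of Lemma 4, with $q=16c$ and $b$ as in Lemma 3.

Form $M_1$ by multiplying the prime factors of $M$ in increasing order for as long as the product stays at most $D^{\eta/8}$. Then either $M_1>D^{\eta/16}$, or every prime factor of $M_2$ exceeds $D^{\eta/16}$. In both cases
$$\tau(M_2)^2\sqrt{M_2}\ll\sqrt M\le\sqrt{D/m}.$$

Let $A$ be a product of $\lfloor\eta\mathcal L/16\rfloor$ distinct primes below $(\log D)^2$ that do not divide $2cD$. Such primes exist because $\omega(2cD)\ll\log D$. Then
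$$A\le D^{\eta/8},\qquad(5/6)^{\omega(A)}\ll e^{-\eta\mathcal L/100}.$$

We have $X\ll D^{3/4}$, and $M\gg D^{1/2}$ by (2). So $qM_1A^2$ and $\tau(M_2)^2XA/M_2$ are both $O(D^{1/2-5\eta/8})$. Lemmas 3 and 4(a) give
$$|S|^2\ll XY\sqrt D\,(\log D)^4(2^{\omega(c)}m)^\varepsilon\big(D^{-5\eta/8}+m^{-1/2}e^{-\eta\mathcal L/100}\big).$$
Since $2^{\omega(c)}\ll e^{\mathcal L}$, the choice $\varepsilon=\eta/400$ proves the first assertion.

If $c\le D^{1/4-\eta}$, then $X\ll D^{5/8}$ and $D^{3/4}\ll M\le D$. The last factor in Lemma 4(b) is then $O(D^{1/2-\eta/2})$. With Lemma 3, this proves the second assertion. ∎

## 5. Proof of Theorem C

The series $f_\chi(z)=\sum\chi(\mathfrak b)e(z\,\mathrm N\mathfrak b)$ is a newform of weight two on $\Gamma_0(B^2)$. The forms $f_{\chi'}$ with $\chi'\in\mathcal X$ are Galois conjugates of it, so they have the same level and root number.

Put $Z_0=B/2\pi$. The functional equation gives the standard formula
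$$L^{(j)}(1,\chi')=2\sum_{\mathfrak b}\frac{\chi'(\mathfrak b)}{\mathrm N\mathfrak b}V_j(\mathrm N\mathfrak b/Z_0).$$
By Lemma 1, its average over $\mathcal X$ is the same sum for $\chi$, restricted to $[\mathfrak b]\in\mathcal H$.

Parametrize each class as in §2, with $y\ge0$. If $y=0$, then $\alpha\mathfrak a_m^{-1}$ has odd valuation at each prime dividing $\mathfrak a_m$. So it can be prime to $\mathfrak f$ only when $m=1$. Since $\chi(a\mathcal O)=\kappa(a)a$ for positive integers $a$ prime to $cD$, the terms with $y=0$ give exactly $2R_j$.

For the terms with $y\ge1$, use the identity
$$\frac{V_j(t/Z_0)}t=\int_0^{Z_0}e^{-t/Z}\Big(\log\frac{Z_0}Z\Big)^j\frac{dZ}{Z^2}.$$
By (3), those in the class $[\mathfrak a_m]$ contribute
$$2\int_0^{Z_0}T_m(Z)\Big(\log\frac{Z_0}Z\Big)^j\frac{dZ}{Z^{3/2}},\qquad T_m(Z)=\sum_{x\in\mathbb Z,\ y\ge1}E(x,y)\,w\Big(\frac x{X_Z},\frac y{Y_Z}\Big),$$
where
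$$w(u,v)=(u+iv)e^{-u^2-v^2},\qquad X_Z=2\sqrt{Z/m},\qquad Y_Z=2\sqrt{Z/m'}.$$

Truncate the sum to $|x|\le X:=X_Z\log D$ and $y\le Y:=Y_Z\log D$. Each discarded term satisfies
$$e^{-\mathrm N\mathfrak b/Z}\le e^{-(\log D)^2/2}\,e^{-\mathrm N\mathfrak b/2Z}.$$
So the discarded terms contribute $O(D^{-1})$ in total, over all classes.

The truncated sum is empty unless $Y\ge1$. In that case $Z\ge1$ and $X\ge Y$, because $m\le\sqrt D\le m'$. Since $Z\le Dc$, Proposition 5 applies. We have $XY\sqrt D=4Z(\log D)^2$, and $w$ is a fixed Schwartz function. Partial summation in both variables therefore bounds the truncated sum by
$$O\Big(\sqrt Z\,\log D\,\big(D^{-\eta/6}+m^{-1/8}e^{-\eta\mathcal L/400}\big)\Big).$$

Integration over $1\le Z\le Z_0$ costs a factor $O((\log D)^2)$. There are at most $\tau(D)$ values of $m$, and
$$\sum_m m^{-1/8}\le\prod_{p\mid D}(1+p^{-1/8})\le\exp\big(O((\log D)^{7/8})\big)=e^{o(\mathcal L)}.$$
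The total error is thus $O(D^{-\eta/7}+e^{-\eta\mathcal L/500})$. The second term is absent when $c\le D^{1/4-\eta}$. ∎

## 6. Proof of Theorem B

For a weight two newform on $\Gamma_0(N)$, the property of having analytic rank $0$ is invariant under Galois conjugation [Sh]. So is the property of having analytic rank $1$ [GZ, Corollary V.1.3]. It therefore suffices to show that the average in Theorem C is nonzero.

**(a)** Miller and Yang [MY, Propositions 3.1 and 3.3] prove the following. For every completely multiplicative function $g$ with values in $\{0,\pm1\}$ and every $B>1$,
$$\sum_{a\ge1}\frac{g(a)}aV_1\Big(\frac{2\pi a^2}B\Big)>2\pi\big(0.5235-0.8458B^{-1/4}-0.3951B^{-1/2}\big).$$
Take $g(a)=\kappa(a)\mathbf 1_{(a,c)=1}$. Since $B\ge D/2$, we get $R_1>3$ for large $D$. By Theorem C the average is nonzero.

**(b) and (c)** Burgess's bound [Bu] and Möbius inversion give
$$\sum_{a\le t,\ (a,c)=1}\kappa(a)\ll t^{1/2}D^{3/16+\varepsilon}.$$
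By partial summation and $B\ge D/2$,
$$R_0=L(1,\kappa)\prod_{p\mid c}\Big(1-\frac{\kappa(p)}p\Big)+O(D^{-1/16+\varepsilon}).$$
The product is $\gg1/\log D$.

Under the hypothesis of (b), the main term is $\gg e^{-\sqrt{\log D}}/\log D$. This dominates both $D^{-1/16+\varepsilon}$ and $e^{-\eta\mathcal L/500}$.

In case (c) the total error is $O(D^{-\eta/7})$, and Siegel's bound $L(1,\kappa)\gg D^{-\eta/8}$ suffices. This is the only ineffective step in the paper.

This proves Theorem B, and with it Theorem A. ∎

## References

[Ba] W. D. Banks, *On the OpenAI proof that Landau–Siegel zeros do not exist*, arXiv:2610.15483.

[Bu] D. A. Burgess, *On character sums and L-series II*, Proc. London Math. Soc. 13 (1963).

[CL] J. Coates and Y. Li, *Non-vanishing theorems for central L-values of some elliptic curves with complex multiplication*, Proc. London Math. Soc. 121 (2020).

[GZ] B. Gross and D. Zagier, *Heegner points and derivatives of L-series*, Invent. Math. 84 (1986).

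[Gu] V. Z. Guo, *An explicit elementary proof of no Landau–Siegel zeros*, arXiv:2610.30476.

[HB] D. R. Heath-Brown, *Hybrid bounds for Dirichlet L-functions*, Invent. Math. 47 (1978).

[J] H. Jia, *On L-functions of Hecke characters and anticyclotomic towers*, Acta Arith. (2026); arXiv:2412.05867.

[KL] V. Kolyvagin and D. Logachev, *Finiteness of the Shafarevich–Tate group and the group of rational points for some modular abelian varieties*, Leningrad Math. J. 1 (1990).

[LX] C. Liu and L. Xu, *The vanishing order of certain Hecke L-functions of imaginary quadratic fields*, J. Number Theory 108 (2004).

[LY] L. Yang, *Fourier spectral reciprocity and canonical Hecke L-functions*, arXiv:2608.23886.

[MR] H. Montgomery and D. Rohrlich, *On the L-functions of canonical Hecke characters of imaginary quadratic fields II*, Duke Math. J. 49 (1982).

[MY] S. D. Miller and T. Yang, *Non-vanishing of the central derivative of canonical Hecke L-functions*, Math. Res. Lett. 7 (2000); arXiv:math/0003114.

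[O] OpenAI, *The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$*, preprint (2026), github.com/openai/math.

[R1] D. Rohrlich, *On the L-functions of canonical Hecke characters of imaginary quadratic fields*, Duke Math. J. 47 (1980).

[R2] D. Rohrlich, *Galois conjugacy of unramified twists of Hecke characters*, Duke Math. J. 47 (1980).

[Sh] G. Shimura, *On the periods of modular forms*, Math. Ann. 229 (1977).

[W] A. Weil, *On some exponential sums*, Proc. Nat. Acad. Sci. USA 34 (1948).

[Y] T. Yang, *On CM abelian varieties over imaginary quadratic fields*, Math. Ann. 329 (2004); arXiv:math/0301306.

[Y2] T. Yang, *Nonvanishing of central Hecke L-values and rank of certain elliptic curves*, Compositio Math. 117 (1999).
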